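\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{review}[theorem]{Review}
\numberwithin{equation}{theorem}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bigast}{\mathop{\text{\Large $*$}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\barr}{\bar r}

\begin{document}

\title{A short proof of the Dicks--Ivanov theorem\\
on intersections in free products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
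Let $G$ be the free product of a free group and a family of groups $G_i$.
Consider the finitely generated subgroups of $G$ that meet all conjugates of
the $G_i$ trivially, and assume that they are not all cyclic. Let $\sigma$ be
the least constant such that
$\barr(H\cap K)\le\sigma\barr(H)\barr(K)$ for all non-cyclic such subgroups
$H$ and $K$, where $\barr$ is the reduced rank. Let $p\in[3,\infty]$ be the
infimum of the orders of the subgroups of $G$ with at least three elements,
and put $\theta=\frac{p}{p-2}$.

Dicks and Ivanov proved that $\theta\le\sigma\le2\theta$, and that
$\sigma=2\theta$ if $G$ contains an involution. We give a short proof of their
theorem, including the double-coset form of the upper bound. Their long
induction with the Kemperman transform is replaced by an argument about one
extremal set for a supermodular function, and their four examples are replaced
by one construction.

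\medskip
{\footnotesize\noindent
\emph{2020 Mathematics Subject Classification.}
Primary: 20E06; Secondary: 20E08, 11P70.}
\end{abstract}

\section{Outline}\label{sec:outline}

We begin with terminology. The letter $G$ always stands for a group, and
groups act on the left.

\begin{definitions}\label{defs}
For a real number $x$, put $x^+:=\max\{x,0\}$. For $H\le G$ and $g\in G$, put
$H^g:=g^{-1}Hg$. A cyclic group of order $n$ is denoted $C_n$. The
\emph{reduced rank} of a free group $H$ is
$\barr(H):=(\rank(H)-1)^+\in[0,\infty]$.

Let $p$ be the least order of a finite subgroup of $G$ with at least three
elements, and let $p=\infty$ if there is no such subgroup. Put
$$
\theta:=\begin{cases}\frac{p}{p-2}&\text{if $p<\infty$,}\\
1&\text{if $p=\infty$,}\end{cases}
\qquad
\beta:=\begin{cases}2&\text{if $G$ contains an involution,}\\
1&\text{if it does not.}\end{cases}
$$
Thus $\theta$ is a rational number in $[1,3]$.\hfill\qed
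\end{definitions}

\begin{notation}\label{not:main}
Suppose that $G=F\ast\bigast_{i\in I}G_i$, where $F$ is free and the $G_i$ are
arbitrary groups. Write $\FF$ for the set of finitely generated subgroups of
$G$ that intersect every conjugate of every $G_i$ trivially. The members of
$\FF$ are free, by the Kurosh Subgroup Theorem. We assume that at least one of
them is non-cyclic, and put
$$
\sigma:=\sup\Bigl\{\frac{\barr(H\cap K)}{\barr(H)\barr(K)} :
\text{$H,K\in\FF$ are non-cyclic}\Bigr\}.
$$
\end{notation}

The result to be proved is the theorem of Dicks and
Ivanov~\cite[Theorems~6.3 and~6.5]{DI08} that $\FF$ is closed under finite
intersections and $\sigma\in[\beta\theta,2\theta]$, together with the
double-coset form of the upper bound. See Theorems~\ref{th:upper}
and~\ref{th:main}, below.

\begin{remarks}\label{rems:history}
(i). When $I$ is empty, Howson~\cite{Howson} showed that $\sigma$ is finite,
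and Hanna Neumann~\cite{HN} that $\sigma\le2$. Her conjecture that $\sigma=1$
was proved by Friedman~\cite{Friedman} and Mineyev~\cite{Mineyev}.

(ii). For free products, Ivanov obtained the bound $6$ in~\cite{Ivanov99} and
showed in~\cite{Ivanov01} that it can be attained. Dicks and
Ivanov~\cite{DI08} then proved the theorem above and conjectured that
$\sigma=\beta\theta$. For cases of this conjecture,
see~\cite{DI10},~\cite{AMS} and~\cite{Ivanov17}.

(iii). The difficult part of~\cite{DI08} is a counting inequality for two
finite subsets of a group~\cite[Corollary~3.5]{DI08}. It is deduced there from
an estimate of Pollard type~\cite[Theorem~3.3]{DI08}, whose proof takes two
sections and uses the Kemperman transform and a four-parameter induction.
Grynkiewicz~\cite{Grynkiewicz} and Hamidoune and Serra~\cite{HS} obtained
stronger estimates for abelian groups. The extension of the upper bound by
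Lentzos and Sykiotis~\cite{LS} quotes the counting inequality
from~\cite{DI08}, and we know of no other proof of it for arbitrary groups.

(iv). We prove the counting inequality directly, with no estimate of Pollard
type. The method is adapted from Hamidoune's theory of
atoms~\cite{Hamidoune96},~\cite{Hamidoune08}: an invariant submodular function
has a smallest minimizer, whose distinct translates can overlap only slightly.
For the case of $2$-atoms, which is the one closest to ours, see
also~\cite{HSZ}. A real weight in the function is used by Tao~\cite{Tao}, and
versions for group actions are given by Beck and Lecouvey~\cite{BL}. What we
add is the choice of function and the count that finishes the proof.
\hfill\qed
\end{remarks}

The article is arranged as follows.

In Section~\ref{sec:lower}, we obtain $\sigma\ge\beta\theta$ from one explicit
free subgroup of $C_2\ast P$, where $P$ is a finite group.

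In Section~\ref{sec:overlaps}, we prove the counting inequality, for subsets
of any free $G$-set.

In Section~\ref{sec:upper}, we apply it to the set of oriented edges of the
Bass--Serre tree, and obtain $\sigma\le2\theta$.

The only results that we assume are the textbook facts in
Reviews~\ref{rev:free} and~\ref{rev:trees}.

\section{Lower bounds}\label{sec:lower}

\begin{review}\label{rev:free}
For the following, see~\cite[Chapter~I]{Serre}
and~\cite[Sections~I.3 and~IV.1]{LyndonSchupp}.
\begin{enumerate}[(i).]
\item In a free product, every finite subgroup is conjugate into a factor.
Every element is either conjugate into a factor or conjugate to a cyclically
reduced word of length at least two, and not both.
\item The kernel of the retraction $M\ast N\to N$ is $\bigast_{x\in N}M^x$.
\item The kernel of $M\ast N\to M\times N$ is freely generated by the
commutators $[x,y]$ with $x\in M-\{1\}$ and $y\in N-\{1\}$.
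\item (Schreier's formula.) If $K'$ has finite index in a finitely generated
free group $K$, then $\barr(K')=(K:K')\barr(K)$.\hfill\qed
\end{enumerate}
\end{review}

As in~\cite[Proposition~2.3]{DI08}, we get large intersections by arranging
that $HK$ is the whole ambient group. We do not require $K$ to have finite
index, and this allows us to write down a basis for it.

\begin{lemma}\label{lem:example}
Let $P$ be a finite group of order $n\ge3$, let $\Gamma=C_2\ast P$, and let
$H$ be the kernel of $\Gamma\to C_2\times P$. Then $H$ is free of rank $n-1$.
If $H\le L\le\Gamma$, then $L$ has a finitely generated, non-cyclic, free
subgroup $K$ such that
$$
\frac{\barr(H\cap K)}{\barr(H)\barr(K)}=\frac{(L:H)}{n-2}.
$$
\end{lemma}

\begin{proof}
The first assertion is Review~\ref{rev:free}(iii).

Let $t$ generate $C_2$. Since $n\ge3$, each $a\in P-\{1\}$ can be written as
$a=x_ay_a$ with $x_a,y_a\in P-\{1\}$. Put
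$$
k_a:=a\,t\,x_a\,t\,y_a\,t\,a^{-1}.
$$
Since $y_ax_a\ne1$, the normal form of each nonzero power of $k_a$ begins with
$at$ and ends with $ta^{-1}$. In a product of such powers in which consecutive
subscripts are different, no letter $t$ cancels. Hence the $k_a$ freely
generate a free group $K_0$ of rank $n-1\ge2$.

The image of $k_a$ in $C_2\times P$ is $(t,a)$. These images generate
$C_2\times P$, because $(t,x_a)(t,y_a)=(1,a)$. Thus $K_0$ maps onto
$\Gamma/H$, and so $K:=K_0\cap L$ maps onto $L/H$. Having finite index in
$K_0$, the group $K$ is finitely generated, non-cyclic and free. Finally,
$(K:H\cap K)=(L:H)$, so $\barr(H\cap K)=(L:H)\barr(K)$ by Schreier's formula,
while $\barr(H)=n-2$.
\end{proof}

\begin{proposition}\label{prop:lower}
With {\normalfont Notation~\ref{not:main}}, $\sigma\ge\beta\theta$.
\end{proposition}

\begin{proof}
If $\beta=1$ and $p=\infty$, take $H=K\in\FF$ of rank two.

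In the other cases, we find a copy in $G$ of one of the groups $L$ of
Lemma~\ref{lem:example}. Given $j\in I$, write $G=G_j\ast R$, where $R$ is the
free product of the remaining factors. Then $R\ne\{1\}$, since $\FF$ has a
nontrivial member. We use subgroups of two kinds:
\begin{itemize}
\item $M\ast N$, where $M\le G_j$ and $N\le R$ are finite;
\item $M_1^{r_1}\ast\cdots\ast M_m^{r_m}$, where $M_1,\dots,M_m\le G_j$ are
finite and $r_1,\dots,r_m$ are distinct elements of $R$.
\end{itemize}
In either kind, an element of infinite order is conjugate to a cyclically
reduced word of length at least two in $G_j\ast R$, so it is not conjugate
into any $G_i$. Thus all finitely generated free subgroups of these groups
belong to $\FF$.

If $\beta=2$, choose $C_2\le G$, and if $p<\infty$, choose $P\le G$ of order
$p$. By Review~\ref{rev:free}(i), we may take each of them inside some $G_i$.

\medskip
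\noindent\textbf{Case 1.} $\beta=2$ and $p<\infty$.

Say $C_2\le G_j$. Use $C_2\ast P$ if $P\le R$, and use $C_2\ast P^r$ with
$r\in R-\{1\}$ if $P\le G_j$. This is a copy of $L=\Gamma$. Here $(L:H)=2p$,
and Lemma~\ref{lem:example} gives $\sigma\ge\frac{2p}{p-2}$.

\medskip
\noindent\textbf{Case 2.} $\beta=1$ and $p<\infty$.

Say $P\le G_j$, and use $P\ast P^r$ with $r\in R-\{1\}$. By
Review~\ref{rev:free}(ii), this is a copy of the kernel $L$ of
$\Gamma\to C_2$. Here $(L:H)=p$, and Lemma~\ref{lem:example} gives
$\sigma\ge\frac{p}{p-2}$.

\medskip
\noindent\textbf{Case 3.} $\beta=2$ and $p=\infty$.

Say $C_2\le G_j$. If $\abs{R}=2$, then $R$ is one of the $G_i$, and
$\abs{G_j}\ge3$ because $C_2\ast C_2$ has no non-cyclic free subgroup; we then
interchange $G_j$ and $R$. So we may assume that $R$ has three distinct
elements $r_1,r_2,r_3$. Use $C_2^{r_1}\ast C_2^{r_2}\ast C_2^{r_3}$, which is
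a copy of the kernel $L$ of $C_2\ast C_3\to C_3$. Lemma~\ref{lem:example},
with $n=3$ and $(L:H)=2$, gives $\sigma\ge2$.
\end{proof}

\section{Overlaps of translates}\label{sec:overlaps}

In this section, $G$ is any group and $E$ is any set on which $G$ acts freely.

\begin{definition}
For finite subsets $A$ and $B$ of $E$, put
$$
d(A,B):=\sum_{g\in G}\bigl(\abs{gA\cap B}-2\bigr)^+.
$$
Since the action is free, only finitely many terms are nonzero. Clearly,
$d(A,B)=d(B,A)=d(gA,B)$ for all $g\in G$, and $d(A,B)=0$ if $\abs{B}\le2$.
\hfill\qed
\end{definition}

For $E=G$, the next result is equivalent to~\cite[Corollary~3.5]{DI08}.

\begin{theorem}\label{th:count}
If $A$ and $B$ are finite subsets of $E$ with $\abs{A},\abs{B}\ge2$, then
$$
d(A,B)\le\theta\,(\abs{A}-2)(\abs{B}-2).
$$
\end{theorem}

\begin{proof}
Put $f(A,B):=d(A,B)-\theta(\abs{A}-2)(\abs{B}-2)$. We need two properties
of~$d$ and $f$.

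First, for each $g\in G$, the function $A\mapsto\abs{gA\cap B}$ is additive on
disjoint unions, and the function $x\mapsto(x-2)^+$ is convex. Summing over
$g$, and noting that $f-d$ is an affine function of $\abs{A}$, we get
\begin{equation}\label{eq:super}
f(A\cup A',B)+f(A\cap A',B)\ge f(A,B)+f(A',B).
\end{equation}

Second, for $b\in B$,
\begin{equation}\label{eq:delete}
\begin{gathered}
d(A,B)-d(A,B-\{b\})=\abs{N},\quad\text{where}\\
N:=\{g\in G: b\in gA\text{ and }\abs{gA\cap B}\ge3\}.
\end{gathered}
\end{equation}
The map $N\to A$, $g\mapsto g^{-1}b$, is injective, so $\abs{N}\le\abs{A}$.
Deleting points from $B$ until two remain gives
$d(A,B)\le\abs{A}(\abs{B}-2)$. Since $\theta\ge1$, it follows that
$f(A,B)\le2(\abs{B}-2)$ whenever $\abs{A},\abs{B}\ge2$.

Suppose that the theorem fails, and take a counterexample in which $\abs{B}$
is least. Keep $B$ fixed. On finite sets with at least two elements,
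$f(-,B)$ is bounded above, and its values are rationals with a common
denominator, so it has a maximum. Let $A$ be a set of least size at which this
maximum is attained. Then $f(A,B)>0$. Since $f$ is symmetric and vanishes when
$\abs{B}=2$, the choice of $B$ gives $\abs{A}\ge\abs{B}\ge3$.

\medskip
\noindent\textbf{Step 1.} \emph{Distinct translates of $A$ have at most one
point in common.}

Otherwise, there is a translate $A'\ne A$ with $\abs{A\cap A'}\ge2$. By the
choice of~$A$, we have $f(A\cap A',B)<f(A,B)$ and
$f(A\cup A',B)\le f(A,B)=f(A',B)$. This contradicts~\eqref{eq:super}.

\medskip
\noindent\textbf{Step 2.} \emph{The stabilizer $L:=\{g\in G:gA=A\}$ has order
at most two.}

Fix $b\in B$, and let $N$ be as in~\eqref{eq:delete}. By the choice of $B$,
we have $f(A,B-\{b\})\le0<f(A,B)$. Hence
\begin{equation}\label{eq:N}
\abs{A}\ge\abs{N}>\theta(\abs{A}-2)\ge\abs{A}-2.
\end{equation}
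In particular, $\frac{\abs{A}}{\abs{A}-2}>\theta$, which means that
$\abs{A}<p$. Since $L$ acts freely on $A$, its order divides $\abs{A}$. So
$\abs{L}<p$, and therefore $\abs{L}\le2$.

\medskip
\noindent\textbf{Step 3.} \emph{Counting the translates through $b$.}

Let $n$ be the number of distinct sets $gA$ with $g\in N$, so that
$\abs{N}=n\abs{L}$. Each of these sets contains $b$ and at least two points of
$B-\{b\}$. By Step~1, no point of $B-\{b\}$ lies in two of them. Together
with~\eqref{eq:N} and Step~2, this gives
$$
\abs{A}-1\;\le\;n\abs{L}\;\le\;2n\;\le\;\abs{B}-1\;\le\;\abs{A}-1.
$$
Equality must hold throughout, so $\abs{A}=2n+1$ and $\abs{L}=2$. This is
impossible, because $\abs{L}$ divides $\abs{A}$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

The reduction to a count of valences follows Ivanov~\cite{Ivanov99},
Sykiotis~\cite{Sykiotis} and~\cite[Section~6]{DI08}. Since
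Theorem~\ref{th:count} holds for free $G$-sets, we can carry out the count in
the tree itself and treat all vertices alike.

\begin{review}\label{rev:trees}
For the following, see~\cite[Chapter~I]{Serre} or~\cite[Chapter~I]{DD}.

With Notation~\ref{not:main}, Bass--Serre theory provides a tree $T$ on which
$G$ acts without inversions, such that edge stabilizers are trivial and each
nontrivial vertex stabilizer is a conjugate of some $G_i$. Thus every member
of $\FF$ acts freely on $T$, and $G$ acts freely on the set $E$ of oriented
edges of $T$, each edge being taken with both orientations.

Let $M$ be a nontrivial subgroup of $G$ that acts freely on $T$. Each element
of $M-\{1\}$ has an axis, which lies in every subtree invariant under that
element. If $U$ is an $M$-invariant subtree, then $U\to M\backslash U$ is a
covering, so it preserves valences, and $\pi_1(M\backslash U)\cong M$. If $M$
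is finitely generated, there is an $M$-invariant subtree $T_M$ such that
$M\backslash T_M$ is finite and all its valences are at least two.

If $Z$ is a nonempty, finite, connected graph with all valences at least two,
then computing its Euler characteristic gives
\begin{equation}\label{eq:euler}
2\barr(\pi_1Z)=\sum_{z\in VZ}(\deg_Zz-2).
\end{equation}
If $Z$ is any connected graph and $m$ is an integer with
$2\le m\le\rank(\pi_1Z)$, then $Z$ has a subgraph of the preceding type whose
fundamental group has rank~$m$. Hence
\begin{equation}\label{eq:euler2}
2\barr(\pi_1Z)\le\sum_{z\in VZ}(\deg_Zz-2)^+,
\end{equation}
where either side may be infinite.\hfill\qed
\end{review}

\begin{theorem}\label{th:upper}
With {\normalfont Notation~\ref{not:main}}, let $H,K\in\FF$, and let
$S\subseteq G$ contain exactly one element of each double coset $HgK$. Then
$$
\sum_{s\in S}\barr(H^s\cap K)\le2\theta\barr(H)\barr(K).
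$$
\end{theorem}

\begin{proof}
We may assume that $H$ and $K$ are nontrivial. Let $X$ be a set of
representatives of the $H$-orbits of vertices of $T_H$. For $x\in X$, let
$A_x\subseteq E$ be the set of oriented edges of $T_H$ that start at $x$.
Define $Y$ and $B_y$ in the same way for $K$ and $T_K$. The sets $A_x$ and
$B_y$ are finite, with at least two elements each, and~\eqref{eq:euler} gives
$$
2\barr(H)=\sum_{x\in X}(\abs{A_x}-2),\qquad
2\barr(K)=\sum_{y\in Y}(\abs{B_y}-2).
$$

Discard from $S$ those $s$ for which $H^s\cap K=\{1\}$. For each remaining
$s$, put $U_s:=s^{-1}T_H\cap T_K$. This contains the axis of each nontrivial
element of $H^s\cap K$, so it is a nonempty $(H^s\cap K)$-invariant subtree.
Let $V_s$ be a set of representatives of the $(H^s\cap K)$-orbits of its
vertices.

For $s\in S$ and $v\in V_s$, write
$$
v=s^{-1}hx=ky\qquad(h\in H,\ x\in X,\ k\in K,\ y\in Y),
$$
and put $g:=k^{-1}s^{-1}h$. Then $k^{-1}$ carries $v$ to $gx=y$, and carries
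$U_s$ to $gT_H\cap T_K$. Hence
$$
\deg_{U_s}v=\abs{gA_x\cap B_y}.
$$

The map $(s,v)\mapsto(x,y,g)$ is injective. Indeed, $g$ determines $s$,
because $g^{-1}\in HsK$. If $v'=s^{-1}h'x=k'y$ is an element of $V_s$ that
gives the same $g$, then $k'k^{-1}=s^{-1}h'h^{-1}s$ lies in $H^s\cap K$ and
carries $v$ to $v'$, so $v=v'$.

Now~\eqref{eq:euler2} and Theorem~\ref{th:count} give
\begin{align*}
2\sum_{s\in S}\barr(H^s\cap K)
&\le\sum_{s\in S}\sum_{v\in V_s}(\deg_{U_s}v-2)^+
\le\sum_{x\in X}\sum_{y\in Y}d(A_x,B_y)\\
&\le\theta\sum_{x\in X}(\abs{A_x}-2)\sum_{y\in Y}(\abs{B_y}-2)
=4\theta\barr(H)\barr(K).\qedhere
\end{align*}
\end{proof}

We can now assemble the two bounds.

\begin{theorem}[Dicks--Ivanov]\label{th:main}
With {\normalfont Notation~\ref{not:main}}, the set $\FF$ is closed under
finite intersections, and $\sigma\in[\beta\theta,2\theta]$. In other words,
$\sigma=2\theta$ if $G$ has $2$-torsion, and $\theta\le\sigma\le2\theta$ if it
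does not.
\end{theorem}

\begin{proof}
Let $H,K\in\FF$. Theorem~\ref{th:upper}, with $1\in S$, gives
$\barr(H\cap K)\le2\theta\barr(H)\barr(K)$. Thus the free group $H\cap K$ is
finitely generated, so it belongs to $\FF$, and $\sigma\le2\theta$. The lower
bound is Proposition~\ref{prop:lower}.
\end{proof}

\begin{remarks}
(i). Theorem~\ref{th:count} can be substituted
for~\cite[Corollary~3.5]{DI08} wherever the latter is quoted, for example
in~\cite{LS}.

(ii). We have bypassed the estimate~\cite[Theorem~3.3]{DI08}, and have not
reproved it. Nor does the argument decide the conjecture that $\sigma=\theta$
when $G$ has no $2$-torsion.\hfill\qed
\end{remarks}

\end{document}
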